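\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\alb}{\alpha_B}
\newcommand{\alk}{\alpha_K}
\newcommand{\eps}{\epsilon}
\newcommand{\ode}{\Omega_{\rm de}}
\newcommand{\rde}{\rho_{\rm de}}
\newcommand{\pde}{P_{\rm de}}
\newcommand{\geff}{G_{\rm eff}}

\title{The Price of Phantom Crossing in Shift Symmetric Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shift symmetric Horndeski gravity is now known to cross the phantom divide ($w=-1$), but only through examples unlike our universe. We solve the crossing problem analytically for arbitrary kinetic and braiding functions. For expansion histories with an early matter era and a decreasing Hubble rate, we give a necessary and sufficient condition for a ghost free, stable realization, and find the exact range of the final braiding $\alb$. Every such history with $\rde\ge0$ and $\pde\le0$ can be realized up to any finite time, including the central DESI DR2 fits. However, charge conservation enforces $\alb>2(1+w)\ode/(1+w_{\rm tot})$. For the three DESI fits this requires a present $\alb$ above $0.527$, $0.692$ and $0.812$, and these bounds are sharp. We also give a closed form subluminal model with a matter era, a single crossing, and a de Sitter attractor.
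\end{abstract}

\section{Introduction}

A minimally coupled k-essence field cannot pass stably through the dark energy equation of state $w=-1$ \cite{vikman}. Distance data nevertheless favor an evolution from $w<-1$ to $w>-1$ at redshift $z\approx0.4$ \cite{desi}. Kinetic braiding between the scalar and the metric can remove the obstruction, and its shift symmetric version is attractive because the symmetry restricts quantum corrections.

With shift symmetry, the zero charge attractor is phantom, and a charged solution can cross downward on its way there \cite{dpsv}. The upward crossing was considered generically out of reach \cite{tsuji}, so models aimed at the data break the symmetry \cite{tsuji,wolf,charging,naidoo,hallam}. Calder\'on and Linder \cite{fresh} recently showed that it is possible. They analyzed a family of monomial Lagrangians and found two numerical examples of crossing. One has no matter era. The other uses a running kinetic exponent, and crosses upward and then back. Neither was proposed as a fit to observations, and for that purpose the same authors turned to a broken symmetry \cite{soft}. This leaves open which crossings the exact symmetry permits, and what they require of gravity.

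We answer both questions without choosing a Lagrangian. Section~\ref{sec:dyn} reduces the equations to two functions of time, and Section~\ref{sec:phase} shows that a healthy solution which reaches $w>-1$ keeps them in a fixed order. Section~\ref{sec:bounds} converts this order into lower bounds on the braiding and the strength of gravity. Section~\ref{sec:exact} derives the necessary and sufficient condition on the expansion history. Section~\ref{sec:cross} constructs explicit models, including the DESI fits, and Section~\ref{sec:concl} concludes.

\section{Dynamical System for General Shift Symmetry}\label{sec:dyn}

We use the theory and conventions of \cite{fresh},
\be
\mathcal L=\tfrac12R+K(X)-G_3(X)\,\Box\phi\ ,
\ee
with $M_{\rm Pl}=1$, $X=\dot\phi^2/2$ and $g=XG_{3X}$. The universe is flat and expanding, and contains pressureless matter with $\rho_m\propto a^{-3}$. We assume $X>0$, and that $K$ and $G_3$ are smooth at the values of $X$ reached. The sign of $\phi$ is chosen so that $v\equiv\dot\phi>0$. The field equations are \cite{dpsv,fresh}
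\begin{gather}
3H^2=\rho_m+\rde\ ,\qquad -2\dot H=\rho_m+\rde+\pde\ ,\\
\rde=vC-K\ ,\qquad \pde=K-2g\dot v\ ,\qquad C\equiv vK_X+6Hg\propto a^{-3}\ ,\label{eq:field}
\end{gather}
where $C$ is the shift charge density. The braiding and kineticity \cite{bellsaw} are $\alb=2vg/H$ and $\alk=(v/H)^2\,\partial C/\partial v$, with the derivative at fixed $H$. We write $\alpha=\alk+\frac32\alb^2$.

A prime denotes $d/dN$, with $N=\ln a$. The expansion enters through
\be
\eps=-\frac{H'}{H}\ ,\qquad s=\frac{\rde+\pde}{\rho_m}\ ,\qquad
\sigma=\frac{s}{1+s}=\frac{(1+w)\,\ode}{1+w_{\rm tot}}\ ,
\ee
so that $\eps=\frac32\Omega_m(1+s)$ and $\eps(1-\sigma)=\frac32\Omega_m$. For positive dark energy density, $w>-1$ is the same as $\sigma>0$. We set $\sigma_+=\max(\sigma,0)$.

By a \emph{history} we mean a smooth $H(a)$, together with $\rho_m(a)$, on $0<a\le a_f$, such that $\eps>0$ throughout and $\Omega_m\to1$, $\eps\to3/2$ as $a\to0$. Thus $s>-1$ and $\sigma<1$, and both vanish in the far past.

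For the scalar field we use
\be
b=\frac{\alb}{2}\ ,\qquad y=\frac{v'}{v}\ ,\qquad u=\frac{vC}{\rho_m}\ .
\ee
Since $C/\rho_m$ is constant, $u$ is a fixed multiple of the field velocity, and $u'=yu$. Adding $\rde$ and $\pde$ in Eq.~\eqref{eq:field} gives
\be
2by=3\Omega_m(u-s)\ .\label{eq:E1}
\ee
Multiplying $\dot C+3HC=0$ by $v/H^3$ gives $\alk y=6b\eps-9\Omega_mu$. By Eq.~\eqref{eq:E1}, $\eps=\frac32\Omega_m(1+u)-by$, and so
\be
\alpha y=9\Omega_mY\ ,\qquad Y\equiv b(1+u)-u\ .\label{eq:E2}
\ee
The scalar sound speed \cite{bellsaw,fresh} is given by
\begin{gather}
D\equiv\tfrac12\alpha c_s^2=b'-F(b)\ ,\label{eq:D}\\
F(b)\equiv\eps(b-\sigma)-b(1-b)=\tfrac32\Omega_m-(1-b)(\eps+b)\ .
\end{gather}

We call a solution \emph{healthy} if $\alpha>0$, $c_s^2>0$ and $\alb<2$ at all times. The last requirement is automatic for a stable solution that continues to $a=\infty$ with $\eps>0$. Indeed, $b\ge1$ implies $b'>F(b)>b(b-1)$, so $b$ diverges within a finite number of e-folds. (The same divergence underlies the no-go theorems of \cite{libanov,kobayashi}.)

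Finally, when $u\neq0,-1$ we define $\beta=u/(1+u)$ and $r=b/\beta$. Then $\beta'=\beta(1-\beta)y$, $Y=(b-\beta)/(1-\beta)$, and $u-s=(\beta-\sigma)/[(1-\beta)(1-\sigma)]$. Equations~\eqref{eq:E1}--\eqref{eq:D} become
\begin{align}
b\,\beta'&=\eps\,\beta\,(\beta-\sigma)\ ,\label{eq:beta}\\
\alpha\,(\beta-\sigma)&=6(1-\sigma)\,b\,(b-\beta)\ ,\label{eq:alpha}\\
r'&=\eps(r-1)-r(1-b)+D/\beta\ .\label{eq:r}
\end{align}
The Lagrangian functions no longer appear. Equation~\eqref{eq:alpha} shows that the symmetry ties the kinetic coefficient $\alpha$ to the braiding and the charge, so a ghost cannot be removed by adjusting $\alk$ independently.

\section{Phase Space Analysis}\label{sec:phase}

Consider a healthy solution whose history has $\sigma>0$ at some time. Reference~\cite{fresh} studied monomial models by finding the direction of the flow across the curve $w=-1$. We apply that idea to the curve $Y=0$, where the direction turns out to be independent of the Lagrangian.

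At $Y=0$, Eq.~\eqref{eq:E2} gives $y=0$. The velocity is momentarily constant, so $u'=0$, and $b=vg(X)/H$ changes only through $H$, giving $b'=\eps b$. Hence
\be
Y'\big|_{Y=0}=\eps\,b(1+u)=\eps\,u\ .\label{eq:door}
\ee
Thus $Y$, which has the sign of $y$, can pass through zero only upward if $C>0$, and only downward if $C<0$.

We also need a bound in the far past. Call a time early if $1\le\eps\le2$, $|\eps\sigma|\le1$ and $\Omega_m\ge1/2$ hold then and at all previous times. If $b\le-3$ at an early time, then $b'>b^2+b-1\ge b^2/2$, and $b$ diverges at a finite $N$ in the past. So $b>-3$ at early times. We now take each sign of the charge in turn.

\begin{itemize}
\item $C=0$. Equations~\eqref{eq:E1} and \eqref{eq:E2} give $s=-6b^2/\alpha\le0$. This is the phantom attractor of \cite{dpsv}, and it never has $\sigma>0$.

\item $C<0$. At a time with $s>0$, Eqs.~\eqref{eq:E1} and \eqref{eq:E2} give $bY<0$. Since $Y=b+|u|(1-b)$ is positive for $0\le b<1$, we must have $b<0<Y$. Both signs hold at all previous times. For $Y$ this follows from Eq.~\eqref{eq:door}. For $b$, note that $b=0$ implies $s=u<0$ and $b'>-\eps\sigma>0$, so $b$ cannot pass downward through zero.

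Thus $y>0$, and $|u|$ decreases toward the past. If it stayed above or at 1, Eq.~\eqref{eq:E1} with $s\to0$ and $|b|<3$ would give $y>1/8$ in the far past, forcing $|u|\to0$. So $-1<u<0$ in the far past. There $Y>0$ means $\beta<b<0$, that is, $0<r<1$. But Eq.~\eqref{eq:r} then gives $r'<-\eps(1-r)-r\le-1$, which cannot hold with $0<r<1$ for more than one e-fold. Negative charge is excluded.

\item $C>0$. Suppose $Y\le0$ at some $N_*$. By Eq.~\eqref{eq:door}, $y<0$ for all $N<N_*$, so $u\ge u(N_*)>0$ there. In the far past $u-s>u/2$, and Eq.~\eqref{eq:E1} gives $b<0$ and $-y>u/8$. Then $(1/u)'>1/8$, which is impossible for a function that stays positive as $N\to-\infty$.

Therefore $Y>0$ always. This gives $b>\beta>0$ and $y>0$. Equation~\eqref{eq:E1} then gives $u>s$, or $\beta>\sigma$.
\end{itemize}

We have shown that \emph{for any $K$ and $G_3$, a healthy solution whose history reaches $\sigma>0$ has positive charge, and at all times obeys}
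\be
\sigma_+<\beta<b<1\ ,\qquad \beta'>0\ .\label{eq:order}
\ee

There is a converse. Given a history, let $(b,\beta)$ be smooth functions obeying Eq.~\eqref{eq:beta}, the ordering $\sigma_+<\beta<b<1$, and $b'>F(b)$. Then $u=\beta/(1-\beta)$ has $u'>0$, so
\be
v=u\ ,\qquad K=u\rho_m-\rde\ ,\qquad g=Hb/u\ ,\qquad G_3=\int\frac{g\,dX}{X}\label{eq:recon}
\ee
define smooth, single valued functions of $X=v^2/2$. To verify the field equations, note that Eq.~\eqref{eq:beta} is equivalent to Eq.~\eqref{eq:E1}. Using $\rde'=-3s\rho_m$,
\be
K'=u'\rho_m-3\rho_m(u-s)=u'\,(\rho_m-6Hg)\ .
\ee
Hence $C=dK/dv+6Hg=\rho_m\propto a^{-3}$. Also $vC-K=\rde$, and $K-2g\dot v=K-\rho_m(u-s)=\pde$. Equations~\eqref{eq:alpha} and \eqref{eq:D} give $\alpha>0$ and $c_s^2>0$. So every such pair $(b,\beta)$ is a healthy solution of a shift symmetric theory.

Reconstruction of these Lagrangians from $H(a)$ was developed in \cite{bernardo} for zero charge and in \cite{arjona} for nonzero charge. The point here is that, for a crossing history, the pairs just described are all of the healthy solutions.

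\section{Bounds on Crossing the Phantom Divide}\label{sec:bounds}

Since $\beta$ increases and lies between $\sigma$ and $b$, Eq.~\eqref{eq:order} gives
\be
\boxed{\ \alb(a)>2\max_{\tilde a\le a}\ \frac{(1+w)\,\ode}{1+w_{\rm tot}}\bigg|_{\tilde a}\ }\label{eq:A}
\ee
An excursion above $w=-1$ therefore needs a proportionate braiding, and the braiding can never afterward fall below that level.

Nor can the braiding be switched on just before it is needed. With $b>\beta$, Eq.~\eqref{eq:beta} gives $\beta'<\eps(\beta-\sigma)$, which is $d(H\beta)/dt<-(\rde+\pde)/2$. Integrating, for any $t\le t_1$,
\be
H\alb\big|_t>2H\beta\big|_t>2H\sigma\big|_{t_1}+\int_t^{t_1}(\rde+\pde)\,dt\ .\label{eq:B}
\ee

The braiding strengthens gravity. Inside the sound horizon, the quasistatic coupling for both matter and light is $\geff=1+\alb^2/(2\alpha c_s^2)=1+b^2/D$, in units of Newton's constant \cite{tsuji}. Because $b>\sigma$, we have $D<b'+b(1-b)$. With $\ell=(1-b)/b>0$, this reads $1/(\geff-1)<\ell-\ell'=-a(\ell/a)'$. Using $dz=-dN/a$, for any $z_2<z_1$ we obtain
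\be
\int_{z_2}^{z_1}\frac{dz}{\geff-1}<(1+z_1)\,\frac{2-\alb(z_1)}{\alb(z_1)}\ .\label{eq:C}
\ee
This is a lower bound on the harmonic mean of $\geff-1$.

A further consequence is that matter domination cannot return. Suppose $\sigma=c>0$ at some time, and that $\eps\to3/2$ and $\sigma\to0$ in the future. Then $b>c$ from that time on, so $b'>b^2+(\eps-1)b-\eps\sigma>b^2$ beyond some $N_2$. The solution ceases to be healthy before $N_2+1/c$. For example, no history with $w=w_0+w_a(1-a)$ and $w_a<0$ can be continued indefinitely, even though its dark energy density is positive.

The bound \eqref{eq:A} also has a version that includes radiation and makes no use of the far past. Replace $\rho_m$ by $\rho_m+\frac43\rho_r$ in $u$, $s$ and $\Omega_m$. Equations~\eqref{eq:E1}--\eqref{eq:D} are unchanged, while $u'=(y+\gamma)u$ with $\gamma=4\rho_r/(3\rho_m+4\rho_r)$. Equation~\eqref{eq:door} becomes $Y'=u[\eps-\gamma(1-b)]$.

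Now suppose that $s<0$ and $\alb>0$ at one instant, and that $\eps\ge\gamma$ from then on, as holds in our universe up to the present. If $C=0$, then $s\le0$ as before. If $C<0$, then $b$ stays positive, whereas $s>0$ requires $b<0$. If $C>0$, Eq.~\eqref{eq:E1} gives $Y>0$ at that instant. This persists, because a zero of $Y$ has $0<b<1$ and hence $Y'>0$. So Eqs.~\eqref{eq:order} and \eqref{eq:A} hold from that instant on for any solution that later reaches $\sigma>0$.

\section{Exact Condition for Crossing the Phantom Divide}\label{sec:exact}

We return to pressureless matter and fix a history with $\sigma>0$ somewhere. To decide whether it is realizable, we integrate backward from $N_f=\ln a_f$ and look for the pair $(b,\beta)$ with the best chance of keeping $\beta$ above $\sigma_+$.

Two comparisons identify this pair. Let $(b,\beta)$ solve Eq.~\eqref{eq:beta} for $N\le N_1$, with $0<b<1$, $\beta>\sigma_+$ and $D\ge0$.
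\begin{itemize}
\item[(i)] Let $\tilde b'=F(\tilde b)$, with $b\le\tilde b<1$ at $N_1$. Then
\be
(\tilde b-b)'=(\tilde b+b+\eps-1)(\tilde b-b)-D\ ,
\ee
so $\tilde b\ge b$ for $N<N_1$, strictly if $D>0$ or if the starting inequality is strict. Since $F(1)>0$, also $\tilde b<1$. Thus $\tilde b$ exists for the whole past.

\item[(ii)] Let $\tilde b\ge b$ be any smooth function, and let $\tilde\beta$ solve Eq.~\eqref{eq:beta} with $\tilde b$, starting from $\tilde\beta\ge\beta$ at $N_1$. The reciprocal $\zeta=1/\beta$ obeys the linear equation $\zeta'=\eps(\sigma\zeta-1)/b$, so
\be
(\zeta-\tilde\zeta)'=\frac{\eps\sigma}{\tilde b}(\zeta-\tilde\zeta)-\eps(1-\sigma\zeta)\Big(\frac1b-\frac1{\tilde b}\Big)\ .
\ee
The last term, including its sign, is nonpositive. Also $\tilde\zeta$ cannot reach zero going backward, since $\tilde\zeta'<0$ there. Hence $\tilde\beta$ exists and $\tilde\beta\ge\beta$ for the whole past, strictly if this is so at $N_1$.
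\end{itemize}

The best choice is therefore the marginal pair $(b_p,\beta_p)$, which has $D=0$ and starts from $b_p=\beta_p=p$ at $N_f$. We call $p\in(0,1)$ \emph{admissible} if this pair exists for all $N\le N_f$, with $b_p>0$ and $\beta_p>\sigma_+$. By (i) and (ii), any value between an admissible $p$ and 1 is admissible.

Admissibility is a linear problem. The Riccati equation for the braiding can be linearized \cite{kennedy,lombriser}, and here $b_p=-\chi'/\chi$ gives
\be
\ddot\chi+H\dot\chi=\tfrac12(\rde+\pde)\,\chi\ ,\qquad \chi(t_f)=1\ ,\qquad \dot\chi(t_f)=-pH_f\ .\label{eq:chi}
\ee
Equation~\eqref{eq:r} with $D=0$ becomes $d(aH\chi r)/dt=a\dot H\chi$, with $r(t_f)=1$. Solving for $\beta_p=b_p/r$, we find that $p$ is admissible exactly when
\be
-a\dot\chi>\sigma_+\left[a_fH_f-\int_t^{t_f}a\dot H\chi\,dt\right]\qquad\text{for all }t\le t_f\ .\label{eq:crit}
\ee
(This inequality keeps $\dot\chi<0$, and hence $\chi\ge1$.) Both sides are affine in $p$ and depend only on the history. Let $p_*$ be the infimum of the admissible values, or 1 if there are none.

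Our main result is as follows. \emph{The history is realized by a healthy shift symmetric theory if and only if Eq.~\eqref{eq:crit} holds for some $p\in(0,1)$. The final values of the braiding, over all such theories, are exactly}
\be
\boxed{\ 2p_*<\alb(a_f)<2\ }\label{eq:range}
\ee
\emph{Each value can be attained with $c_s^2$ below any prescribed positive constant at all times.}

To prove necessity, take a healthy solution and set $p=b(N_f)$. By Eq.~\eqref{eq:order} and the comparisons, $b_p>b$ for $N<N_f$ and $\beta_p>\beta$ for $N\le N_f$. By continuous dependence on $p$, a slightly smaller $\tilde p$ still has $b_{\tilde p}>0$ and $\beta_{\tilde p}>\beta$ on $[N_f-1,N_f]$, and $b_{\tilde p}>b$ at $N_f-1$. Applying the comparisons from $N_f-1$ shows that $\tilde p$ is admissible. Thus $p>p_*$.

For sufficiency, let $p_*<p<1$. Choose an admissible $p_0<p$, a value $\beta(N_f)\in(p_0,p)$, and $0<h<\min(p-p_0,1-p)$. Define
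\be
b=\tfrac12(b_{p+h}+b_{p-h})\ ,\qquad d=\tfrac12(b_{p+h}-b_{p-h})>0\ .
\ee
Since $F$ is quadratic with unit leading coefficient, $D=b'-F(b)=d^2>0$. Now solve Eq.~\eqref{eq:beta} backward. Comparison (ii) gives $\beta>\beta_{p_0}>\sigma_+$.

It remains to check $\beta<b$. Both $b\pm d$ lie in $(0,1)$, so $d^2<b(1-b)$. At $r=1$, Eq.~\eqref{eq:r} then gives $r'=d^2/b-(1-b)<0$. Since $r(N_f)>1$, it follows that $r>1$ for the whole past. Equation~\eqref{eq:recon} now supplies a healthy theory with $\alb(a_f)=2p$.

Finally we make the sound speed small by taking $h\to0$. Comparison (i) gives $b\le b_p$, so at each $N$ the positive function $p\mapsto b_p$ is concave on $[p_0,1)$. Therefore
\be
\frac dh\le\frac{b_{p-h}-b_{p_0}}{p-h-p_0}\ ,\qquad\text{so that}\qquad d<\delta\,b\ ,\qquad \delta\equiv\frac{h}{p-h-p_0}\ .
\ee
On a history, $\bar\eps\equiv\sup\eps$ is finite and $\inf\Omega_m>0$. So there is an $\eta\in(0,1-p)$ with $F(1-\eta)>0$ at all times, and this implies $b\le b_p<1-\eta$. For $\delta^2<\eta/2$, Eq.~\eqref{eq:r} gives $r'<\bar\eps(r-1)-\eta/2$. Hence $r-1\ge\min\{r(N_f)-1,\ \eta/(2\bar\eps)\}$ for the whole past, independently of $h$. By Eq.~\eqref{eq:alpha},
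\be
c_s^2=\frac{D\,(\beta-\sigma)}{3(1-\sigma)\,b\,(b-\beta)}<\frac{\delta^2}{3}\,\frac{r}{r-1}\ ,\label{eq:cs}
\ee
which tends to zero uniformly with $h$. This completes the proof.

\section{Crossing Models}\label{sec:cross}

A more explicit construction, which also recovers general relativity at early times, is to hold $r$ constant. Equation~\eqref{eq:beta} becomes $r\beta'=\eps(\beta-\sigma)$. Its solution with $\beta(N_f)=p$ is
\be
H^{1/r}\beta=H_f^{1/r}\,p+\int_{H_f}^{H}\sigma\,d\big(H^{1/r}\big)\ ,\label{eq:quad}
\ee
and Eq.~\eqref{eq:r} gives
\be
\frac D\beta=r(1-r\beta)-\eps(r-1)\ ,\qquad \geff=1+\frac{r^2\beta}{r(1-r\beta)-\eps(r-1)}\ .\label{eq:constr}
\ee
Let $\bar\beta$ denote the case $r=1$,
\be
H\bar\beta=H_f\,p+\tfrac12\int_t^{t_f}(\rde+\pde)\,dt\ ,\label{eq:bar}
\ee
and suppose that $\bar\beta>\sigma_+$ at all times, for some $p<1$. For $r>1$,
\be
(\beta-\bar\beta)'=\frac{\eps}{r}(\beta-\bar\beta)-\eps\Big(1-\frac1r\Big)(\bar\beta-\sigma)\ ,
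\ee
so $\beta\ge\bar\beta>\sigma_+$ in the past. Thus $\beta$ increases, and $\beta\le p$. The pair $(r\beta,\beta)$ is then healthy whenever
\be
r(1-rp)>(r-1)\,\bar\eps\ ,\label{eq:rcond}
\ee
which holds for all $r>1$ close enough to 1. In particular $p_*\le p$. Since $\sigma\to0$ in the far past, Eq.~\eqref{eq:quad} gives $\beta\to0$ there, so $\alb\to0$ and $\geff\to1$.

As a first application, take any history with $\rde\ge0$ and $\pde\le0$. Then $\eps\le3/2$ and $\sigma_+\le\ode$. Moreover $d(H\Omega_m)/dt=-(3-\eps)\rho_m/3\le-\rho_m/2$. For $\ode(a_f)<p<1$, Eq.~\eqref{eq:bar} gives
\be
H(1-\bar\beta)=H_f(1-p)+\tfrac12\int_t^{t_f}\rho_m\,dt<H\Omega_m\ .
\ee
Hence $\bar\beta>\ode\ge\sigma_+$. \emph{Every history with $\rde\ge0$ and $\pde\le0$ has a healthy shift symmetric realization, whatever the number, timing and direction of its crossings.}

Next consider the central DESI DR2 fits \cite{desi} of $w=w_0+w_a(1-a)$, with $a_f=1$, listed in Table~\ref{tab:desi}. Their density is
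\be
\mathcal R\equiv\frac{\rde}{\rho_{{\rm de},0}}=a^{-3(1+w_0+w_a)}\,e^{-3w_a(1-a)}\ .
\ee
All three cross at some $a_c<0.74$, where $\mathcal R$ has its maximum, $\mathcal R(a_c)<1.2$. For $a<a_c$ we have $|s|=|w_a|(a_c-a)a^3\,\mathcal R\,\Omega_{{\rm de},0}/\Omega_{m,0}$. Using $(a_c-a)a^3\le27a_c^4/256$ gives $|s|<0.1$. So $\eps>0$, and these are histories in our sense.

\begin{table}[tb]
\centering
\begin{tabular}{lccc}
\toprule
DESI+CMB+ & Pantheon+ & DESY5 & Union3\\
\midrule
$\Omega_{m,0}$ & 0.3114 & 0.3191 & 0.3275\\
$w_0$ & $-0.838$ & $-0.752$ & $-0.667$\\
$w_a$ & $-0.62$ & $-0.86$ & $-1.09$\\
$\mathcal R(a_1)$ & 1.016 & 1.065 & 1.121\\
$E_1$ & 1.603 & 1.626 & 1.650\\
\midrule
Sharp bound on $\alb$ today: $2\sigma_0$ & 0.527 & 0.692 & 0.812\\
Bound on $\alb H/H_0$ at all past times: $\mathcal B$ & 0.098 & 0.273 & 0.405\\
Bound on harmonic mean of $\geff-1$, $0<z<z_1$ & 0.089 & 0.122 & 0.147\\
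\bottomrule
\end{tabular}
\caption{Lower bounds obeyed by every healthy shift symmetric realization of the DESI DR2 central fits. Here $a_1=0.55$, $z_1\simeq0.82$ and $E_1=H(a_1)/H_0$. The derived entries are rounded values of the closed formulas in the text.}
\label{tab:desi}
\end{table}

In each fit $\ln\mathcal R$ is concave in $a$, and $\mathcal R(a_1)>1$ at $a_1=0.55$. Therefore $\mathcal R\ge1$ on $[a_1,1]$. Write $x=H_0/H$. The continuity equation and an integration by parts give
\be
\int_t^{t_0}(\rde+\pde)\,dt=H_0\,\Omega_{{\rm de},0}\left[x(\mathcal R-1)+\int_x^1(\mathcal R-1)\,dx\right]\ .\label{eq:parts}
\ee
The bracket is nonnegative for $a\ge a_1$. At earlier times it is at least $-1/E_1$, since $\mathcal R\ge0$. Equation~\eqref{eq:B} thus yields
\be
\alb\frac{H}{H_0}>2\sigma_0\quad(a_1\le a\le1)\ ,\qquad
\alb\frac{H}{H_0}>\mathcal B\equiv2\sigma_0-\frac{\Omega_{{\rm de},0}}{E_1}\quad(a\le1)\ .\label{eq:desi}
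\ee
By Eq.~\eqref{eq:C}, the harmonic mean of $\geff-1$ over $0<z<z_1$ exceeds $(1-a_1)\sigma_0/(E_1-\sigma_0)$. These bounds hold for any history that agrees with the fit on $[a_1,1]$ and has $\rde\ge0$ before.

Since $\mathcal B>0$, \emph{no healthy shift symmetric solution with $H\alb\to0$ in the far past reproduces any of these fits}. This covers the matter era solutions of \cite{fresh}, which begin phantom with $\alb\propto\ode$, so that $H\alb\propto\rde/H\to0$. No change to the late time form of $K$ or $G_3$ can help. In the matter era the braiding must instead be at least of order $a^{3/2}$.

Once this is allowed, the fits are reproduced exactly. Take any $p\in(\sigma_0,1)$. Equations~\eqref{eq:bar} and \eqref{eq:parts} give $H\bar\beta>H_0\mathcal B/2>0$. On $[a_c,1]$, both $1+w$ and $\rde/\rho_m$ increase, so $\sigma'>0$. Then $(\bar\beta-\sigma)'=\eps(\bar\beta-\sigma)-\sigma'$ shows that $\bar\beta>\sigma$ there. Hence $p_*=\sigma_0$, and \emph{the allowed present braiding is exactly $2\sigma_0<\alb<2$}. For instance, $r=4/3$ and $p=0.45$ satisfy Eq.~\eqref{eq:rcond} for all three fits.

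Our last example is given in elementary functions and is healthy for all time. Redefine $x=H_\infty/H\in(0,1)$, and take
\be
\rde=\tfrac32H_\infty^2\,x(5-3x)\ ,\qquad \ode=\tfrac12x^3(5-3x)\ ,\qquad
\sigma=\frac{d\rde}{d(3H^2)}=\tfrac14x^3(6x-5)\ .
\ee
Since $\sigma<1$, the density $\rho_m=3H^2-\rde$ falls monotonically from infinity to zero, which fixes $a(x)$. The universe starts matter dominated with $w=-3/2$. It crosses $w=-1$ once, at $x=5/6$, and approaches de Sitter from $w>-1$. Also $\sigma\le\ode$, so $0<\eps\le3/2$.

With $r=3/2$, Eq.~\eqref{eq:beta} reads $\frac32x\,d\beta/dx=\beta-\sigma$, and is solved by
\be
\beta=\tfrac14x^{2/3}+\tfrac5{14}x^3-\tfrac3{10}x^4\ .
\ee
The Lagrangian \eqref{eq:recon} is given parametrically by
\be
\sqrt{2X}=\frac{\beta}{1-\beta}\ ,\qquad
K=\frac{3H_\infty^2}{1-\beta}\left[\frac{\beta}{x^2}-\frac{x(5-3x)}{2}\right]\ ,\qquad
XG_{3X}=\frac{3H_\infty(1-\beta)}{2x}\ .
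\ee
We have $\beta-\sigma=\frac14x^{2/3}+\frac{45}{28}x^3-\frac95x^4\ge\frac2{35}x^4>0$. So $\beta$ rises from 0 to $43/140<1/3$. Equation~\eqref{eq:rcond} holds with $p=43/140$, and the model is healthy.

It is also subluminal. The equality in Eq.~\eqref{eq:cs}, with Eq.~\eqref{eq:constr}, gives $c_s^2<\frac23(1-\sigma/\beta)/(1-\sigma)$. This is at most $2/3$ for $\sigma\ge0$. For $\sigma<0$, using $\beta\ge x^{2/3}/4$, we have $|\sigma|/\beta\le x^{7/3}(5-6x)<1/2$, the maximum being at $x=7/12$. So $c_s^2<1$ always.

The Lagrangian extends smoothly through $x=1$, where $\alpha>0$. The map $(v,H)\mapsto(C,\rho_m)$, with $\rho_m=3H^2-vC+K$, has Jacobian $6H^3\alpha/v^2\ne0$ there. Thus $C$ and $\rho_m$ are local coordinates around the de Sitter point. Both decay as $a^{-3}$, so that point is an attractor.

\section{Conclusions}\label{sec:concl}

For histories with a matter era and a decreasing Hubble rate, the question of healthy phantom crossing in $K(X)-G_3(X)\Box\phi$ theories reduces to one linear equation and one inequality, Eqs.~\eqref{eq:chi} and \eqref{eq:crit}. The answer extends the examples of \cite{fresh} to every such history with nonnegative dark energy density and nonpositive pressure. It includes the single upward crossing of the DESI fits.

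The earlier doubts about crossing survive in quantitative form. A solution that reaches $w>-1$ must have a field velocity that always grows, and a braiding above $2(1+w)\ode/(1+w_{\rm tot})$. For the DESI central values this is of order one. It brings an average enhancement of gravity of more than 8--14\% over $0<z<0.82$, depending on the fit. If growth and lensing data exclude this while the expansion history holds up, they exclude every choice of $K(X)$ and $G_3(X)$ at once.

We have not carried out such a comparison with data, and our bounds refer to central values rather than a likelihood. The existence results neglect radiation. The Lagrangians are reconstructed, need not be regular at $X=0$, and give the target history for one value of $C/\rho_m$. For the DESI fits some tuning is unavoidable: by Eq.~\eqref{eq:B}, $\dot\phi C$ diverges in the far past and must cancel against $K$ in $\rde$. Finally, health here refers to ghosts and gradient instabilities on the cosmological background. Large braiding also faces the instabilities induced by gravitational waves \cite{creminelli}, and Eq.~\eqref{eq:A} turns any resulting limit on $\alb$ directly into a limit on $1+w$.

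\end{document}
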